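\documentclass[aps,prl,twocolumn,amsmath,amssymb,amsfonts]{revtex4}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{An exact single-node test for synchronized chaos in coupled map networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three symbols read at one node decide whether a network of coupled tent or logistic maps synchronizes. The test requires two transitions to be absent and long runs of one symbol to be present, and it uses no information about the network. Under weak noise it almost surely accepts precisely the stably synchronized trajectories. This holds on every strongly connected network, at every node, and for all but finitely many coupling strengths, even when every unstable transverse mode vanishes at the observed node. Without noise the test is exact on all Lyapunov stable attractors and, for tent maps in the expanding or transversally stable regime, for almost every initial condition. We also show that the original forbidden-transition test of Jalan, Atay and Jost accepts an open set of unsynchronized states.
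\end{abstract}

\maketitle

Symbolic dynamics describes a trajectory by the cells of a partition that it visits. Generating partitions retain the entropy of the system but are hard to find. A much cheaper description comes from comparing successive values of a signal \cite{BP}. A deterministic map leaves some short words out of this description, and one can search for them without fitting a model or reconstructing a phase space. The question is how much such a search reveals when the signal is one coordinate of a large system.

Jalan, Atay and Jost \cite{JAJ} proposed that it reveals synchronization. A node of a synchronized network follows the isolated map, and so never falls twice in a row. They used the converse as a test: the network is declared synchronized if one node shows no double fall while showing the other transitions. Later papers compared the transition probabilities with those of the isolated map \cite{JJA} and included delays \cite{AJJ}. The evidence for the converse is numerical, and we know of no proof of any version of it. Joly's theorems on observation from one cell \cite{Joly} concern real-valued signals of generic differential equations, whereas networks of identical units can have modes that are invisible at a given node \cite{Whalen}. Rigorous work on coupled piecewise linear maps \cite{KKN,LLWY,ZW} determines when synchronization occurs, but not how to recognize it locally. In this Letter we show that the converse fails as proposed, and we prove a corrected version for arbitrary networks.

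We consider the two maps used in \cite{JAJ},
\begin{equation}
f(x)=1-|2x-1| \quad\text{or}\quad f(x)=4x(1-x).
\end{equation}
Their positive fixed points are $x^*=2/3$ and $x^*=3/4$, and $f'(x^*)=-2$ in both cases. Each map sends every interval onto $[0,1]$ after finitely many steps. To successive measurements $a,b$ we assign
\begin{equation}
\begin{array}{lll}
\beta & \text{(fall)} & \text{if } b<a,\\
\alpha & \text{(mild rise)} & \text{if } a<b<3a/2,\\
\gamma & \text{(steep rise)} & \text{if } b\ge 3a/2.
\end{array}
\end{equation}
A tie $a=b>0$ receives no symbol. Thus we split the rise symbol of \cite{JAJ} in two. Under $f$, a fall occurs on $(x^*,1]$ and a mild rise occurs on an interval $(x',x^*)$ with $x'>1/2$. Both sets are self-avoiding, that is, disjoint from their images. Hence $\beta\beta$ and $\alpha\alpha$ are forbidden. We measure a violation by the Lipschitz function
\begin{multline}
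V(a,b,c)=\max\{0,\ \min(a-b,\,b-c),\\
\min(b-a,\,c-b,\,\tfrac32a-b,\,\tfrac32b-c)\},
\end{multline}
which is positive exactly when $a,b,c$ spell $\beta\beta$ or $\alpha\alpha$.

We now couple $N\ge2$ such maps through
\begin{equation}
Tx=AF(x),\qquad A=(1-\varepsilon)I+\varepsilon P,
\end{equation}
where $x\in[0,1]^N$, $F$ applies $f$ to each coordinate, $0<\varepsilon<1$, and $P$ is any irreducible row-stochastic matrix. Directed and weighted networks are included. The model of \cite{JAJ} has $P_{jl}=C_{jl}/k_j$, with adjacency matrix $C$ and degrees $k_j$. We allow noise of amplitude $\eta\in[0,1/2]$,
\begin{equation}
x(t+1)=(1-\eta)\,Tx(t)+\eta\,\xi(t), \label{noise}
\end{equation}
where the $\xi(t)$ are independent, with a common law whose support is $[0,1]^N$.

Let $\one=(1,\dots,1)$, let $\Delta=\{z\one:0\le z\le1\}$, and put $\osc x=\max_jx_j-\min_jx_j$. Let $\nu$ be the stationary probability vector of $A$ and $\bar x=\sum_j\nu_jx_j$, so that $A^kx\to\bar x\one$. Squares and absolute values of vectors are taken coordinatewise. Let $\rho<1$ be the largest modulus of an eigenvalue of $A$ other than $1$. Both maps have Lyapunov exponent $\ln2$, so $2\rho<1$ is the usual condition for transverse stability \cite{JJ}. We assume throughout that $A$ has no eigenvalue of modulus $0$ or $1/2$. For a given $P$ this excludes at most $3(N-1)$ values of $\varepsilon$. Constants may depend on $A$ and $f$.

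Before stating the new test, we show that the old one needs repair. Take logistic maps on a ring whose length is a multiple of three, with $\varepsilon=0.044$. The new value of node $j$ is
\[
0.956f(x_j)+0.022[f(x_{j-1})+f(x_{j+1})].
\]
Place the nodes cyclically in the intervals
\[
I_1=[.49,.51],\quad I_2=[.9688,.97],\quad I_3=[.144,.149].
\]
Their images under $f$ lie in $[.9996,1]$, $[.1164,.121]$ and $[.493,.5072]$. Each node has one neighbor in each of the other two intervals. Its new value therefore lies in
\begin{align*}
[.9690,.9699]&\subset I_2 &&\text{if it was in } I_1,\\
[.1441,.1489]&\subset I_3 &&\text{if it was in } I_2,\\
[.4958,.5096]&\subset I_1 &&\text{if it was in } I_3.
\end{align*}
So for an open set of initial states $\osc x(t)>0.8$ forever, and every node repeats rise, rise, fall. A fall is always followed by a rise, and a rise is followed by a rise half of the time. These are exactly the transition probabilities of the isolated map, as its conjugacy to the tent map shows. Neither the test of \cite{JAJ} nor a comparison of all two-symbol probabilities detects the lack of synchrony. Period-three cluster states of this kind are known for global coupling \cite{SK}.

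What this example lacks is a class of allowed words. Fix any node $i$ and put $V_t=V(x_i(t),x_i(t+1),x_i(t+2))$. We say that its record \emph{passes} if
\begin{itemize}
\item[(R)] it contains the run $\gamma^L$ for every $L$, and
\item[(F)] $\limsup_{t\to\infty}V_t\le\eta^{1/3}$.
\end{itemize}
For $\eta=0$, condition (F) says that the violations die out. Neither condition involves $N$, $P$, $\varepsilon$, or the choice between the two maps.

\smallskip
\textbf{Theorem 1.} \emph{There are $C,\eta_0>0$ with the following property. For $0<\eta<\eta_0$, every node and every initial state, almost surely the record passes if and only if}
\begin{equation}
2\rho<1\quad\text{\emph{and}}\quad\limsup_{t\to\infty}\osc x(t)\le C\sqrt\eta. \label{sync}
\end{equation}

Call $T$ \emph{expanding} if, for some norm and some $\sigma>1$, all its derivatives stretch every vector by at least the factor $\sigma$. A compact invariant set is \emph{Lyapunov stable} if orbits that start close enough to it in $[0,1]^N$ remain in any prescribed neighborhood of it.

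\smallskip
\textbf{Theorem 2.} \emph{Let $\eta=0$. The record of any node passes if and only if $\osc x(t)\to0$, in each of the following cases.}

(a) \emph{The limit set of the orbit is Lyapunov stable.}

(b) \emph{The map $f$ is the tent map, either $2\rho<1$ or $T$ is expanding, and $x(0)$ lies outside a set of Lebesgue measure zero.}
\smallskip

Case (b) includes every network with $\varepsilon<1/4$, because $\|Ax\|_\infty\ge(1-2\varepsilon)\|x\|_\infty$. It also includes every complete graph at every admissible $\varepsilon$. There $A$ is symmetric with a single transverse eigenvalue, so one of the two alternatives holds.

The proofs rest on three lemmas. The first is a maximum principle, by which a long run at one node locates the whole network.

\smallskip
\textbf{Lemma 1.} \emph{For every open neighborhood $U$ of $0$ there is $L$ such that, whatever the noise, every run $\gamma^L$ at node $i$ contains a time at which $x(t)\in U$.}

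\emph{Proof.} Otherwise there are runs of length $2L\to\infty$ that avoid $U$. Center each at time $0$, so that $x_i(k)\le(2/3)^{L-k}$ for $|k|\le L$. By compactness we obtain a two-sided solution $y(k)$ of (\ref{noise}), for some noise sequence, with $y_i\equiv0$ and $y(0)\notin U$.

Suppose that $y_j\equiv0$ and $A_{jl}>0$. All terms in (\ref{noise}) are nonnegative, so $f(y_l(k))=0$ for all $k$. Hence $y_l(k)\in\{0,1\}$. The value $y_l(k+1)=1$ would require $(Ty(k))_l=1$, and so $f(y_l(k))=1$ because $A_{ll}>0$. This is impossible, so $y_l\equiv0$. Irreducibility gives $y\equiv0$, a contradiction. $\square$
\smallskip

The second lemma is a stability estimate of a familiar type. We prove it because the logistic map has slope $4$ at $0$, so the criterion based on the largest transverse exponent \cite{ABS} would require $4\rho<1$.

\smallskip
\textbf{Lemma 2.} \emph{If $2\rho<1$, there are $\delta,C>0$ and $\theta<1$ such that, for small $\eta\ge0$ and any noise, $\osc x(0)\le\delta$ implies}
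\begin{equation}
\osc x(t)\le C\big(\theta^t\sqrt{\osc x(0)}+\sqrt\eta\big)\qquad(t\ge0). \label{trap}
\end{equation}

\emph{Proof.} Choose a seminorm with kernel $\R\one$ and a number $q<1$ such that $\|Ax\|\le(q/2)\|x\|$. This seminorm is equivalent to $\osc$. For the tent map put $D(x)=\|x\|$. For the logistic map put $D(x)=\|x\|/\sqrt{\bar x(1-\bar x)}$, with $D=0$ on $\Delta$. Since $\osc x\le C\bar x(1-\bar x)$ on the cube, in both cases
\[
C^{-1}\osc x\le D(x)\le C\sqrt{\osc x}.
\]

We claim that there are $q_1<1\le C_0$ such that, for each $\zeta>0$ and all $x$ with $D(x)$ small enough in terms of $\zeta$,
\begin{equation}
D(Tx)\le\begin{cases}q_1D(x)&\text{if }|\bar x-1/2|\ge\zeta,\\ C_0D(x)&\text{otherwise.}\end{cases} \label{step}
\end{equation}
For the tent map this holds because $F$ is Lipschitz, and is affine with slope $\pm2$ when all coordinates lie on one side of $1/2$. For the logistic map write $x=\bar x\one+u$ and $s^2=\overline{u^2}$, so that $s$ is comparable to $\|x\|$. Then
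\begin{align*}
F(x)&=f(\bar x)\one+4(1-2\bar x)u-4u^2,\\
\overline{Tx}&=4\bar x(1-\bar x)\,[1-O(D^2)],\\
1-\overline{Tx}&=(1-2\bar x)^2+4s^2.
\end{align*}
It follows that
\[
D(Tx)\le qD(x)\,[1+O(D^2)]\,\frac{|1-2\bar x|+C\|x\|}{\sqrt{(1-2\bar x)^2+4s^2}},
\]
which gives (\ref{step}). Noise adds at most $C\sqrt\eta$ per step, since
\[
D((1-\eta)y+\eta\xi)\le D(y)+\sqrt\eta\,D(\xi).
\]
For the logistic map this inequality uses the concavity of $z(1-z)$.

Fix $n$ with $C_0q_1^{n-1}\le1/2$. The orbit of $1/2$ under $f$ is $1,0,0,\dots$. So, if $\zeta$, $D$ and $\eta$ are small, the second case of (\ref{step}) occurs at most once in any $n$ consecutive steps. As long as $D$ stays small, we get
\begin{align*}
D(x(t+k))&\le C_0D(x(t))+C\sqrt\eta\qquad(k\le n),\\
D(x(t+n))&\le\tfrac12D(x(t))+C\sqrt\eta .
\end{align*}
For small $\delta$ and $\eta$ these bounds keep $D$ small by induction, and they imply (\ref{trap}). $\square$
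\smallskip

The third lemma is the main step. It says that transverse instability produces a forbidden word at every node. Put $v(x)=V(x_i,(Tx)_i,(T^2x)_i)$.

\smallskip
\textbf{Lemma 3.} \emph{If $2\rho>1$, there is a point $y$ with $v(y)>0$ that belongs to $\bigcup_{t\ge0}T^tU$ for every neighborhood $U$ of $0$ in the cube.}
\smallskip

We need some preparation. Let $p=x^*\one$ and
\begin{gather*}
g_0(x)=x_i-(Tx)_i,\qquad g_1(x)=g_0(Tx),\\
\psi=2g_0+g_1,\qquad \ell x=[(I-A)(I+2A)x]_i.
\end{gather*}
Near $p$ every rise is mild, so there $v>0$ if and only if $g_0g_1>0$. From $DT(p)=-2A$ we get $dg_0(p)\one=3$ and $d\psi(p)=2\ell$. Also $\ell\one=0$ and $\ell\ne0$. For any vector $h$,
\begin{multline}
\ell A^kh=0\ \text{ for all large }k\\
\Longrightarrow\quad (A^kh)_i=\bar h\ \text{ for all }k\in\mathbb Z. \label{rec}
\end{multline}
Indeed, $A$ is invertible, so the Cayley--Hamilton theorem extends the hypothesis to all $k\in\mathbb Z$. Since $(I+2A)^{-1}$ is a polynomial in $A$, we obtain $[(I-A)A^kh]_i=0$ for all $k$. Thus $(A^kh)_i$ is constant, and its limit is $\bar h$.

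For the tent map we also use a \emph{crossing principle}. Near the segment $\Sigma=\{z\one:0.6\le z\le0.7\}$ the functions $g_0,g_1$ are affine, $\psi=2\ell$, and $v>0$ if and only if $g_0g_1>0$. Let $Z$ be the set of points near $\Sigma$ with $g_0=g_1=0$. It lies in an affine subspace of codimension two on which $\ell=0$. Let $k$ be large, and let $\Gamma$ be a path in the cube along which $2^k\bar x$ goes from $0.6$ to $0.7$ within that interval. The principle states that
\begin{equation}
v=0\text{ on }T^k\Gamma\quad\Longrightarrow\quad T^k\Gamma\cap Z\ne\emptyset, \label{cross}
\end{equation}
and that $T^k=2^kA^k$ on $\Gamma$. To prove it, note that $A^jx/\bar x\to\one$ uniformly over nonzero $x\ge0$. Hence, for large $k$, all coordinates of $2^jA^jx$ are below $1/2$ when $x\in\Gamma$ and $j<k$. So $T^kx=2^kA^kx$, and this point is close to $2^k\bar x\one\in\Sigma$. The image path starts where $g_0<0<g_1$ and ends where $g_1<0<g_0$. If $g_0g_1\le0$ along it, then by connectedness it contains a point where both vanish.

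\smallskip
\emph{Proof of Lemma 3.} The fixed point $p$ is hyperbolic. Its unstable subspace is $\R\one\oplus E$, where $E\ne\{0\}$ is the real spectral subspace of $A$ for the eigenvalues with $1/2<|\lambda|<1$. By the unstable manifold theorem \cite{KH}, its local unstable manifold $M$ is a smooth graph over this subspace. It contains a segment of $\Delta$. At each point $z\one$ of that segment its tangent space is $\R\one\oplus E$, because $DT(z\one)=f'(z)A$ and so these vectors shrink under backward iteration.

Every $U$ contains an interior point $z\one$ with $f^k(z)=x^*$ for some $k$, and $T^k$ is a local diffeomorphism there. So $T^kU$ contains a neighborhood of $p$, and the forward images of $U$ cover $W=\bigcup_{t\ge0}T^tM$. It suffices to derive a contradiction from the assumption that $v=0$ on $W$.

Let $z\one\in M$ and $f^n(z)=x^*$. The derivative of $g_0\circ T^n$ along $\Delta$ at this point is $3(f^n)'(z)\ne0$. Its zero set near $z\one$ is therefore a smooth hypersurface $H$ of $M$, across which it changes sign. Since $g_0g_1\le0$ on $W$ near $p$, the function $g_1\circ T^n$ vanishes on $H$. Hence
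\begin{equation}
\psi\circ T^n=0\quad\text{on }H. \label{H}
\end{equation}
Take $z=x^*$ and $n=0$. Then $\ell$ vanishes on the tangent space of $H$ and on $\one$, and therefore on $E$. As $(I-A)(I+2A)$ maps $E$ onto itself,
\begin{equation}
u_i=0\quad\text{for all }u\in E. \label{hidden}
\end{equation}
This ends the proof if some unstable transverse mode is nonzero at node $i$. However, (\ref{hidden}) does occur, for instance at the hub of a star with $N\ge3$ and $1/4<\varepsilon<1/2$. To treat it we use the fold of $f$.

For the tent map, $M$ is an open piece of $p+(\R\one\oplus E)$. Choose $z$ close to $x^*$ whose orbit reaches $1/2$, and fix $u\in E\setminus\{0\}$. Following $M$ along this orbit, we see that $W$ contains $\one/2+\tau u$ for all small $\tau>0$. It then contains the ray of points
\[
T^2(\one/2+\tau u)=4\tau A^2|u|.
\]
By (\ref{cross}), $\ell A^{k+2}|u|=0$ for all large $k$. By (\ref{rec}), $|u_i|=\overline{|u|}>0$, contrary to (\ref{hidden}).

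For the logistic map we expand (\ref{H}) to second order. Let $w\in E+\mathrm iE$ be an eigenvector of $A$ with eigenvalue $\lambda$, and put
\begin{gather*}
r=|\lambda|^2\in(1/4,1),\qquad h=|w|^2,\\
c_k=(A^kh)_i,\qquad b_m=r^{-m}\ell A^mh.
\end{gather*}
Then $c_0=0$ and $\bar h>0$. For every $k\in\mathbb Z$,
\begin{equation}
(A^k\operatorname{Re}w)^2+(A^k\operatorname{Im}w)^2=r^kh. \label{sq}
\end{equation}
Since $\ell$ vanishes on $\R\one\oplus E$, we have $\|\ell A^m\|=O(\theta^m)$ for some $\theta<1/2$. As $\theta<2r$, the series $\sum2^{-m}|b_m|$ converges.

By a \emph{past} we mean a sequence of angles with $\phi_0=2\pi/3$ and $2\phi_m\equiv\phi_{m-1}\pmod{2\pi}$, such that $y_m=(1-\cos\phi_m)/2$ tends to $x^*$. Then $y_0=x^*$, $f(y_m)=y_{m-1}$, $f'(y_m)=4\cos\phi_m$, and
\[
J_m:=(f^m)'(y_m)=2^m\sin\phi_0/\sin\phi_m.
\]
For large $n$ we have $y_n\one\in M$. By (\ref{hidden}), the hypersurface $H$ through this point has tangent space $E$. Let $u$ be $\operatorname{Re}w$ or $\operatorname{Im}w$, and choose a curve
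\[
y_n\one+\tau a+\tau^2e+O(\tau^3),\qquad a=A^{-n}u/J_n,
\]
in $H$. The stable component of $e$ is $O(|a|^2)$, uniformly in $n$, because $M$ is a smooth graph with zero slope along $\Delta$.

One step of $T$ at $z\one$ sends the coefficients $(a,e)$ to $\big(f'(z)Aa,\ f'(z)Ae-4Aa^2\big)$. After $n$ steps the curve is therefore $p+\tau u+\tau^2\tilde e+O(\tau^3)$, where
\[
\tilde e=J_nA^ne-4\sum_{m=1}^n\frac{J_{m-1}}{J_m^2}\,A^m\big[(A^{-m}u)^2\big].
\]
Two more steps show that the coefficient of $\tau^2$ in $\psi$ is
\[
2\ell\tilde e+\big[4Au^2-8A^2u^2+16A(Au)^2\big]_i .
\]
It vanishes by (\ref{H}). Moreover,
\[
J_n\ell A^ne=O(\theta^nr^{-n}/|J_n|)=O\big((\theta/2r)^n\big)\to0.
\]
We add the equations for the two choices of $u$, use (\ref{sq}), and let $n\to\infty$. This gives
\[
8\sum_{m\ge1}\frac{J_{m-1}}{J_m^2}\,b_m=Q,\qquad Q:=(4+16r)c_1-8c_2.
\]
Put $K_m=2^{-m}\cot\phi_m$. The identity $\tan\phi=\cot\phi-2\cot2\phi$ yields
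\[
\frac{J_{m-1}}{J_m^2}=\frac{2^{-m}\tan\phi_m}{4\sin\phi_0}=\frac{K_m-K_{m-1}}{4\sin\phi_0}.
\]
Let $d_m=b_m-b_{m+1}$. Summing by parts, with $K_m=O(2^{-m})$, we find that every past satisfies
\begin{equation}
\frac43\,b_1+\frac{4}{\sqrt3}\sum_{m\ge1}d_mK_m=Q. \label{past}
\end{equation}

We now compare pasts. For $k\ge0$, define the $k$th past by $\phi_m=2^{-m}\phi_0$ for $m\le k$, and for $m>k$ take the half-angle with negative cosine in $(-\pi,\pi)$. Then $|\phi_m|=\pi-|\phi_{m-1}|/2$ for $m>k$. So $|\phi_m|\to2\pi/3$, and $|\phi_m|\in[\pi/2,3\pi/4]$ for $m\ge k+2$. Consequently
\begin{align*}
K_m&=2^{-m}\cot(2^{-m}\phi_0) &&(m\le k+1),\\
|K_m|&\le2^{-m} &&(m\ge k+2).
\end{align*}
The first expression exceeds $1/4$ when $m\ge2$. Subtracting (\ref{past}) for the pasts $k=n-2$ and $k=n-1$ gives
\[
|d_n|\le8R_n,\qquad R_n:=\sum_{m\ge n}2^{-m}|d_m|\qquad(n\ge2).
\]
Since $R_n$ is finite and nonincreasing, $R_n\le2^{4-n}R_n$. Thus $d_m=0$ for $m\ge5$.

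This means that $\ell A^m(A-rI)h=0$ for large $m$. By (\ref{rec}), $c_{k+1}-rc_k=(1-r)\bar h$ for all $k$. Together with $c_0=0$ this gives $c_k=(1-r^k)\bar h$, and hence
\[
b_m=r^{-m}(c_m+c_{m+1}-2c_{m+2})=-(1-r)(1+2r)\bar h
\]
for every $m$. Equation (\ref{past}) now reduces to $Q=4b_1/3$. But
\[
Q-\tfrac43b_1=\tfrac83(1-r)(4r-1)\bar h>0,
\]
a contradiction. $\square$
\smallskip

We next turn to the theorems. In both proofs $\Lambda$ is the set of limit points of $x(t)$. By Lemma 1, condition (R) implies $0\in\Lambda$.

\smallskip
\emph{Proof of Theorem 1.} We use the standard fact that the limit set of a noisy orbit is closed under all possible perturbations (compare \cite{Ruelle}). Precisely, almost surely every finite path of (\ref{noise}) that starts in $\Lambda$, with any noise values in the cube, is a limit of late segments of the trajectory. To see this, take a set $B$ of states and a set $B'$ of noise strings from countable open bases. If $B$ is visited infinitely often, then by the conditional Borel--Cantelli lemma infinitely many of these visits are almost surely followed by noise in $B'$. The choice $\xi=Tx$ reproduces the noiseless step. So $T\Lambda\subset\Lambda$ and $\limsup V_t\ge\max_\Lambda v$.

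Suppose that the record passes. Then $0\in\Lambda$, and one noise step gives $[0,\eta]^N\subset\Lambda$. If $2\rho>1$, then $\Lambda$ contains the point $y$ of Lemma 3. This contradicts (F) once $\eta_0\le v(y)^3$. Hence $2\rho<1$. Lemma 2, applied from a time when $x(t)$ is near $0$, gives (\ref{sync}).

Conversely, assume (\ref{sync}). We have
\begin{equation}
|x_i(t+1)-f(x_i(t))|\le4\osc x(t)+\eta, \label{pseudo}
\end{equation}
and $V$ vanishes along orbits of $f$. So $\limsup V_t=O(\sqrt\eta)$, which gives (F) for small $\eta_0$. By Lemma 2 without noise, the $T$-orbits in $\Lambda$ approach $\Delta$, so $\Lambda$ meets $\Delta$. Noise values in $\Delta$ then put an interval of $\Delta$ in $\Lambda$, and its images cover $\Delta$. For small $z>0$, the orbit of $z\one$ begins with $L$ steep rises that hold with strict inequality. The trajectory approximates this segment, so (R) holds. $\square$
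\smallskip

\emph{Proof of Theorem 2.} If the record passes, then $0\in\Lambda$ and $v=0$ on $\Lambda$. If in addition $2\rho<1$, Lemma 2 gives $\osc x(t)\to0$. In the other direction, $\osc x(t)\to0$ implies (F) by (\ref{pseudo}).

(a) A Lyapunov stable set that contains $0$ also contains the point $y$ of Lemma 3 when $2\rho>1$. So a passing record forces $2\rho<1$, and the orbit synchronizes. Conversely, let $\Lambda\subset\Delta$ be Lyapunov stable. Each neighborhood of $\Lambda$ contains an interval of $\Delta$, whose images cover $\Delta$. Hence $\Lambda=\Delta$, and (R) follows as before.

(b) First let $2\rho<1$. It remains to prove (R) for almost every synchronizing orbit. Suppose $0\notin\Lambda$. Then $\one/2\notin\Lambda$, so from some time $t_0$ on, all coordinates lie on a common side of $1/2$ at each step. Thus $\bar x(t+1)=f(\bar x(t))$, and the tent orbit of $\bar x(t_0)$ is not dense. Such values form a null set. Since $T$ is piecewise affine with invertible branches, so do the corresponding initial states.

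Suppose instead $0\in\Lambda$. For $x$ near $0$ we have $T^kx=2^kA^kx$ for as many steps as we wish. Also $(A^{k+1}x)_i/(A^kx)_i\to1$ uniformly over nonzero $x\ge0$, while the state $0$ itself produces only $\gamma$. This proves (R).

Now let $T$ be expanding. We show that almost every orbit neither synchronizes nor passes. We use Tsujii's theorem \cite{Tsujii} (see also the proof of Proposition 3 in \cite{BK}): an expanding piecewise affine map of a bounded polyhedron, with finitely many polyhedral pieces, has finitely many ergodic absolutely continuous invariant probability measures; their densities are bounded; and almost every point is generic for one of them. We apply it to an iterate of $T$ if the expanding norm is not Euclidean. Let $\mu$ be one of the resulting measures for $T$, with support $S$. Then $TS\subset S$.

We first check that $S$ contains a ball, as is known under other hypotheses \cite{Liv}. Let $C_n(x)$ be the set of points that visit the same affine pieces as $x$ at times $0,\dots,n-1$. Suppose that, for $k=1,\dots,n$, the point $T^{n-k}x$ is farther than $\varrho\sigma^{-k}$ from the boundary of its piece. Pulling back shows that $T^nC_n(x)$ then contains the ball of radius $\varrho$ about $T^nx$. By invariance and boundedness of the density, this condition fails on a set of $\mu$-measure at most $C\varrho\sum_k\sigma^{-k}$, which is below $1/2$ for small $\varrho$. So a set of points of positive measure satisfies it for infinitely many $n$.

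The sets $C_n(x)$ shrink to points. By martingale convergence, almost every $x\in S$ satisfies
\[
\vol(C_n(x)\setminus S)/\vol C_n(x)\to0.
\]
As $T^n$ is affine on $C_n(x)$, it follows that $\vol(T^nC_n(x)\setminus S)\to0$. A limit of the balls above is therefore an open ball $O\subset S$.

An orbit generic for $\mu$ enters $O$, so it has $\Lambda=S$ and does not synchronize. Suppose that its record passes. Then $0\in S$ and $v=0$ on $S$. Choose $k$ so large that (\ref{cross}) applies and
\[
\mu\{x:2^k\bar x\le0.7\}<\mu(O).
\]
Since $\mu(T^tO)\ge\mu(O)$, every image $T^tO$ meets $\{2^k\bar x>0.7\}$. By ergodicity, some image $T^tO$ also meets $\{2^k\bar x<0.6\}$. For this $t$, the two conditions define nonempty open subsets of $O$.

The set $\bigcup_nT^{-n}Z$ lies in countably many affine subspaces of codimension two. So we can join the two open subsets by a line segment in $O$ that misses it. The image of this segment under $T^t$ contains a path $\Gamma\subset S$ as in (\ref{cross}). Then $v=0$ on $T^k\Gamma$, yet $T^k\Gamma$ misses $Z$. This is a contradiction. $\square$
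\smallskip

We note that the noisy test also has a finite version. Given $L$, accept a record of length $n$ if it contains at least $\sqrt n$ disjoint runs $\gamma^L$ and has no violation larger than $\eta^{1/3}$.

\smallskip
\textbf{Corollary.} \emph{Fix a sufficiently small $\eta>0$ and then a sufficiently large $L$. There is $c>0$ such that, for large $n$, each of the following errors has probability at most $e^{-c\sqrt n}$: acceptance when $2\rho>1$, from any initial state; and rejection when $2\rho<1$ and $\osc x(0)\le\eta$.}

\emph{Proof.} Let $2\rho>1$. From $0$, some finite noise string leads to $y$ and then to the violation $v(y)>\eta^{1/3}$. By continuity and full support, there are a neighborhood $U$ of $0$, an integer $k$ and a number $p_0>0$ such that, from every state in $U$, a violation larger than $\eta^{1/3}$ occurs within $k$ steps with probability at least $p_0$. Take $L$ at least as large as in Lemma 1. An accepted record contains at least $\sqrt n$ visits to $U$. The strong Markov property, applied at visits at least $k$ steps apart, bounds its probability by $(1-p_0)^{\sqrt n/k-1}$.

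Let $2\rho<1$. By (\ref{trap}) and (\ref{pseudo}), the trajectory stays in a compact set $\{\osc x\le C'\sqrt\eta\}$ and has no violation larger than $\eta^{1/3}$. By the proof of Theorem 1, from each state in this set some finite noise string produces $\gamma^L$ with strict inequalities. By compactness, a run occurs within a bounded time with probability bounded below. The number of disjoint runs thus dominates a binomial variable with mean proportional to $n$. It falls below $\sqrt n$ with exponentially small probability. $\square$
\smallskip

In conclusion, the absence of the double fall at a node does not certify synchronization, even when all two-symbol statistics are correct. Adding a second forbidden transition and a family of required runs gives a test that is necessary and sufficient, for any topology and at any node. A long run shows that the whole network has come close to a synchronous state, and an unstable network that does so under noise must later produce a forbidden word. The rule is independent of the network, but the admissible noise level and the record length in the Corollary depend on it. We have not established the size-independent record length suggested in \cite{JAJ}. Without noise, it remains open whether the test is exact for almost every initial condition beyond the cases of Theorem 2.

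\end{document}
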